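\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\ov}{\overline}
\newcommand{\wt}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\corank}{corank}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}

\numberwithin{equation}{section}

\begin{document}

\title[Topological invariance of weights]
{Topological invariance of the weights of quasihomogeneous
singularities in four and five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weights of an isolated quasihomogeneous hypersurface
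singularity determine its embedded topological type.
The converse is known in two and three variables, and a
counterexample in a very large number of variables has recently
been given. We prove the converse in four and five variables.
In particular, Zariski's multiplicity question has a positive
answer for pairs of quasihomogeneous singularities in $\C^4$
and $\C^5$. We also prove the converse in any number $n$ of
variables if no weight has an odd denominator $Q$ with
$\varphi(Q)\leq 4n$. In all these cases the real Seifert form
already determines the weights. The proof rests on lower bounds
for the length of multiplicative relations between cotangents.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
A {\it quasihomogeneous singularity} is here a polynomial
$f\in\C[x_1,...,x_n]$, $n\geq 2$, which has an isolated critical
point at $0$ and which has weighted degree 1 for some weights
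$w_1,...,w_n\in\Q\cap(0,\frac12]$. By K.~Saito \cite{Sai71},
the bound $\frac12$ is no restriction, and it makes the weights
analytic invariants. The number of weights $<\frac12$ is the
corank of $f$. The weights determine the {\it topological type}
of $f$, that is, the homeomorphism type of the germ
$(\C^n,f^{-1}(0),0)$. It is an old question, see for example
\cite[\S 1]{Yo83}, whether conversely the topological type
determines the weights.

The answer is positive for Brieskorn--Pham polynomials
\cite{YS78}, for $n=2$ \cite{YS79}, and for $n=3$ by Saeki
\cite{Sae88} and by Xu and Yau, see \cite{Ya88}.
Later Saeki showed that for $n=3$ the real Seifert form suffices
\cite{Sae00}. For arbitrary $n$, the answer is positive if
the weights $w_i$ and $w_i'$ of the two singularities are so small
that $\sum_i(w_i+w_i')-2\min_i\{w_i,w_i'\}<1$ \cite[\S 4]{BS11}.
In the other direction, the preprint \cite{OAI26a} constructs two
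quasihomogeneous singularities with the same topological type and
with multiplicities 2 and 3, in a very large number of variables.
The preprint \cite{OAI26b} gives a counterexample to Zariski's
multiplicity conjecture already in $\C^4$.

We settle the first two open dimensions.
{\it For $n\leq 5$, the topological type of a quasihomogeneous
singularity determines its weights.} More generally this holds
for any two quasihomogeneous singularities whose coranks add up
to at most 10. It also holds for arbitrary $n$ if every odd
denominator $Q$ of a weight satisfies $\varphi(Q)>4n$, where
$\varphi$ is Euler's function. This condition excludes only
finitely many values of the weights for each $n$, and it does not
bound their sum. These results are theorem \ref{t5.3}.
They imply that no pair of quasihomogeneous singularities in
$\C^4$ or $\C^5$ violates Zariski's conjecture
(corollary \ref{t5.4}).

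The proof has four steps. Singularities appear only in the last
one.

Step 1 is section \ref{s2}. It treats formal differences $\nu$ of
two weight systems, which we call weight divisors. Two kinds of
products are attached to $\nu$. One is built from the numbers
$\frac1w-1$, the other from the numbers $|\cot\frac{\pi kw}{2}|$
for odd $k$. We draw elementary conclusions from the assumption
that they are equal to 1.

Step 2 is section \ref{s3}. If the product of cotangents were
known to be 1 for all odd $k$, an independence argument of
the type of Franz's lemma \cite{Fr35} would finish the proof.
But the Seifert form may give no information when $k$ is a
multiple of the denominator of a weight, even of a weight which
is common to both singularities. Theorem \ref{t3.5} shows that
the remaining $k$ still impose strong conditions on the Dirichlet
characters which occur in $\nu$.

Step 3 is section \ref{s4}. It turns these conditions into two
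lower bounds for the number of weights in $\nu$
(theorems \ref{t4.2} and \ref{t4.4}). The second bound needs a
finite check, which is short and is carried out by hand.

Step 4 is section \ref{s5}, the application to singularities.
It uses that the real Seifert form determines the spectrum
modulo 2. This is due to N\'emethi \cite{Ne95}, see also
\cite{Sae00}. We quote it in the form given in \cite{BH19}.

Several ingredients are known. The products of the numbers
$\frac1w-1$ come from the formula of Milnor and Orlik \cite{MO70},
compare \cite{Yo83}. The products of cotangents are used in
\cite{Sae00} and \cite{BS11}. The treatment of cyclotomic numbers
by characters and distribution relations is classical
\cite{Fr35}\cite{Ba66}\cite{Wa97}. The divisor $R_3(v)$ in lemma
\ref{t2.5} and its product \eqref{2.3} are the building blocks of
the counterexample in \cite{OAI26a}. What we add is the control
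of the missing $k$ and the resulting lower bounds. We do not
determine the smallest $n$ for which the weights fail to be
topological invariants. We show that it is at least 6.

\section{Weight divisors}\label{s2}

\noindent
This section fixes the language and collects the statements
which need no characters.

\begin{definition}\label{t2.1}
(a) A {\it weight divisor} is a function $\nu:\Q\to\Z$ which
vanishes on $\Z$, has finite support modulo $2\Z$, and satisfies
\begin{equation}\label{2.1}
\nu(-x)=\nu(x),\qquad \nu(x+1)=-\nu(x).
\end{equation}
It vanishes on $\frac12\Z$ and is determined by its values on
$(0,\frac12)$. For $x\in\Q-\frac12\Z$, denote by $\wt{x}$ the
weight divisor with value 1 at $x$ and with support $\pm x+\Z$.

(b) Put $C(x):=\log|\cot\frac{\pi x}{2}|$ for $x\notin\Z$ and
$C(x):=0$ for $x\in\Z$. This function also satisfies \eqref{2.1}.
For a weight divisor $\nu$ and an odd integer $k$ define
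\begin{gather*}
|\nu|:=\sum_{0<w<1/2}|\nu(w)|,\qquad
\Pi(\nu):=\prod_{0<w<1/2}\Bigl(\frac1w-1\Bigr)^{\nu(w)},\\
F_\nu(k):=\sum_{0<w<1/2}\nu(w)\,C(kw).
\end{gather*}
The number $|\nu|$ is the {\it length} of $\nu$.

(c) Let $\nu_u$ be the part of $\nu$ which is supported on the
fractions with reduced denominator $u$. If $\nu_u\neq0$, then
$u\geq 3$, and $u$ is a {\it level} of $\nu$. A level is
{\it maximal} if it divides no other level.

(d) $\nu$ is {\it balanced} if $F_\nu(1)=0$ and if for each $u$
the length $|\nu_u|$ is even and $\Pi(\nu_u)=1$.
\end{definition}

\begin{notations}\label{t2.2}
Put $G_u:=(\Z/2u\Z)^*$. We regard $\nu_u$ as the function
$a\mapsto\nu(\frac au)$ on $G_u$. The words {\it constant} and
{\it invariant} refer to this function. For $\sigma\in G_u$, the
translate $\sigma\nu_u:a\mapsto\nu_u(\sigma a)$ is a weight divisor
of the same length.

For $u\geq3$ let $W_u$ be the set of fractions in $(0,\frac12)$
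with reduced denominator $u$. The numerators identify it with
$(\Z/u\Z)^*/\{\pm1\}$. The fibers of $G_u\to W_u$ are $\{\pm a\}$
for odd $u$ and $\{\pm a,\pm a+u\}$ for even $u$. The element
$-1\in G_u$ fixes $\nu_u$. For even $u$, the element $1+u$ maps
$\nu_u$ to $-\nu_u$.
\end{notations}

\begin{lemma}\label{t2.3}
Let $u$ be a level of a balanced weight divisor $\nu$.

(a) $\nu(\frac{u-\ell}{u})=0$ for each prime number $\ell$ with
$\frac u2<\ell<u$. Hence $\nu$ has a zero in $W_u$, and $\nu_u$ is
not constant.

(b) $u\notin\{3,5,7,9,15,30,42,60,78,84\}$. In particular,
$\varphi(u)\geq10$ if $u$ is odd.

(c) $|\nu_u|\geq4$.
\end{lemma}

{\bf Proof:}
(a) $\Pi(\nu_u)$ is a product of powers of the numbers
$\frac{u-a}{a}$ with $\frac au\in W_u$. The prime $\ell$ appears
only in the one with $a=u-\ell$. Such a prime exists by
Bertrand's postulate.

(b) The following table lists the numbers $\frac{u-a}{a}$ for the
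weights which are not excluded by (a).
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c|c}
3&5&7&9&15&30&42&60&78&84\\ \hline
-&4&6,\frac43&8&14,\frac87&-&\frac{25}{17}&\frac{49}{11}&
77,\frac{55}{23},\frac{49}{29}&\frac{65}{19},\frac{55}{29}
\end{array}
\]
In each column they are multiplicatively independent.

(c) The function $\frac1w-1$ is injective and $>1$ on
$(0,\frac12)$. So $|\nu_u|=2$ contradicts $\Pi(\nu_u)=1$.
\hfill$\Box$

\begin{lemma}\label{t2.4}
No balanced weight divisor has length 4.
\end{lemma}

{\bf Proof:}
Write $C(w)=h(y)$ with $y=\log(\frac1w-1)\in[0,\infty)$. Then
$h(0)=0$. With $x=\frac12-w$, the product formula for the cosine
gives
\[
h'(y)=\frac{\pi w(1-w)}{\sin\pi w}
=\frac\pi4\prod_{j\geq2}\Bigl(1-\frac{4x^2}{(2j-1)^2}\Bigr)^{-1}.
\]
This increases strictly with $x$ and hence with $y$. So $h$ is
strictly convex. If $|\nu|=4$, then $\Pi(\nu)=1$ is an equation
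between positive numbers, either $y_1=y_2+y_3+y_4$, or
$y_1+y_2=y_3+y_4$ with $y_1<y_3\leq y_4<y_2$. In the first case
$h(y_1)>h(y_2)+h(y_3)+h(y_4)$. In the second case
$h(y_1)+h(y_2)>h(y_3)+h(y_4)$. Thus $F_\nu(1)\neq0$.
\hfill$\Box$

\bigskip
For an odd prime $p$ and $v\in\Q-\frac12\Z$ define
\begin{equation}\label{2.2}
R_p(v):=\sum_{j=0}^{p-1}\wt{\frac{v+2j}{p}}-\wt{v}.
\end{equation}
Then $R_p(-v)=R_p(v)$ and $R_p(v+1)=-R_p(v)$. So up to a sign one
can suppose $0<v<\frac12$.

\begin{lemma}\label{t2.5}
Let $R\neq0$ be of the form $\pm R_3(v)\pm R_3(v')$ or
$\pm R_5(v)$. Then $\Pi(R)\neq1$.
\end{lemma}

{\bf Proof:}
For $0<v<\frac12$ the rules \eqref{2.1} give
\begin{align*}
R_3(v)&=\wt{\tfrac v3}-\wt{\tfrac{1-v}3}-\wt{\tfrac{1+v}3}-\wt{v},\\
R_5(v)&=\wt{\tfrac v5}-\wt{\tfrac{1-v}5}-\wt{\tfrac{1+v}5}
+\wt{\tfrac{2-v}5}+\wt{\tfrac{2+v}5}-\wt{v},
\end{align*}
with all entries in $(0,\frac12)$. Therefore
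\begin{align}
\Pi(R_3(v))&=\frac{(3-v)(1+v)}{4-v^2}=1-\frac{1-2v}{4-v^2},
\label{2.3}\\
\Pi(R_5(v))&=\frac{(5-v)(1+v)(9-v^2)}{(4-v^2)(16-v^2)}
=1-\frac{(1-2v)(19+2v-2v^2)}{(4-v^2)(16-v^2)}.\nonumber
\end{align}
Both functions are $<1$ on $(0,\frac12)$, and the first one is
strictly increasing.
\hfill$\Box$

\section{Cotangent relations and Dirichlet characters}\label{s3}

\noindent
Here we study what the values $F_\nu(k)$ say about $\nu$ if the
multiples of some odd numbers are not available as arguments $k$.
In this and the next section, $\KK$ is a finite set of odd
integers $>1$. We fix an integer $N$ which is divisible by the
elements of $\KK$ and by $2u$ for all levels $u$ under
consideration.

\begin{definition}\label{t3.1}
An odd integer $k\geq1$ is {\it $\KK$-free} if no element of $\KK$
divides it. A weight divisor $\nu$ is a {\it $\KK$-relation} if
$F_\nu(ak)=F_\nu(k)$ for all $\KK$-free $k$ and all $a$ prime
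to $N$.
\end{definition}

The $\KK$-relations form a group. It contains all $\nu$ with
$F_\nu(k)=0$ for the $\KK$-free $k$. If each element of $\KK$ is
divisible by an element of $\KK'$, then a $\KK$-relation is also a
$\KK'$-relation.

\begin{lemma}\label{t3.2}
Let $p$ be an odd prime. Then
\begin{equation}\label{3.1}
\sum_{j=0}^{p-1}C\Bigl(\frac{x+2j}{p}\Bigr)=C(x)
\qquad\textup{for }x\notin\Z,
\end{equation}
and $R_p(v)$ is a $\{p\}$-relation.
\end{lemma}

{\bf Proof:}
The function $s(y):=\log|2\sin\pi y|$ has period 1 and satisfies
$\sum_{j=0}^{p-1}s(\frac{y+j}{p})=s(y)$. Together with
$C(x)=s(\frac{x+1}2)-s(\frac x2)$ this gives \eqref{3.1}.
For odd $k$ prime to $p$,
\[
F_{R_p(v)}(k)=\sum_{j=0}^{p-1}C\Bigl(\frac{kv+2j}{p}\Bigr)-C(kv).
\]
This is 0 if $kv\notin\Z$. If $kv\in\Z$, it depends only on the
parity of $kv$. So it does not change if $k$ is replaced by $ak$.
\hfill$\Box$

\begin{notations}\label{t3.3}
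Let $\chi$ be a primitive Dirichlet character whose conductor
$\kappa$ divides $N$. If $\kappa\mid 2u$, put
$\widehat\nu_u(\chi):=\sum_{a\in G_u}\nu(\frac au)\chi(a)$.
We say that $\chi$ {\it occurs} in $\nu_u$ if $\kappa\mid 2u$ and
$\widehat\nu_u(\chi)\neq0$. The function $\nu_u$ is invariant under
a subgroup of $G_u$ if and only if all occurring characters are
trivial on it.

Put $t:=\kappa$ for odd $\kappa$ and $t:=\kappa/2$ for even
$\kappa$. If $\chi$ occurs in $\nu_u$, then $\chi$ is even and
{\it $u$ is an odd multiple of $t$}. For odd $u$ this holds because
$\kappa\not\equiv2\bmod4$, and for even $u$ because
$\chi(1+u)=-1$. A nontrivial even character has $\kappa=5$ or
$\kappa\geq7$, and so $t\geq4$.

For an odd divisor $Q$ of $u$, and for an odd prime $p$ with
$u=p^eu_0$, $e\geq1$, $p\nmid u_0$, define the subgroups
\begin{align*}
K_Q&:=\ker(G_u\to G_{u/Q}),\\
D_p&:=\{a\in G_u\,|\,a\textup{ is a power of }p
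\textup{ modulo }2u_0\}.
\end{align*}
Then $|K_Q|=\varphi(2u)/\varphi(2u/Q)\geq\varphi(Q)$.
The $p$-adic valuation is denoted by $v_p$.
\end{notations}

\begin{lemma}\label{t3.4}
Let $\chi$ be even and nontrivial. There is a number
$\gamma\neq0$ such that for all $\nu$ and all odd $k\geq1$ the mean
value $\Phi(k)$ of $\ov\chi(a)F_\nu(ak)$ over $a\in(\Z/N\Z)^*$ is
\begin{equation}\label{3.2}
\Phi(k)=\gamma\sum_{d\textup{ odd}}\widehat\nu_{td}(\chi)
\prod_{p\textup{ odd prime}}\lambda_p(v_p(d),v_p(k)),
\end{equation}
where (with $0^0=1$)
\[
\lambda_p(e,j):=\begin{cases}
\chi(p)^{j-e}&\textup{if }j\geq e,\\
p^{j-e}&\textup{if }j<e\textup{ and }p\mid\kappa,\\
(1-\ov\chi(p))/\varphi(p^{e-j})&\textup{if }j<e
\textup{ and }p\nmid\kappa.
\end{cases}
\]
\end{lemma}

{\bf Proof:}
For $2u\mid N$, let $m(u)$ be the mean value of
$\ov\chi(a)C(\frac au)$ over $a\in(\Z/N\Z)^*$. As $C$ satisfies
\eqref{2.1}, the argument in the notations \ref{t3.3} shows that
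$m(u)=0$ unless $u$ is an odd multiple of $t$.

First we show $m(t)\neq0$. With $s$ as in the last proof, the sum
$S:=\sum_{b\in(\Z/\kappa\Z)^*}\ov\chi(b)s(\frac b\kappa)$ is a
nonzero multiple of $L(1,\chi)$ \cite[Theorem 4.9]{Wa97}, so
$S\neq0$. For odd $\kappa$ write $a=\kappa+2b$. Then
$C(\frac at)=2s(\frac b\kappa)-s(\frac{2b}\kappa)$, and
$\varphi(\kappa)m(t)=(2\ov\chi(2)-1)S$. For even $\kappa$ we have
$C(\frac at)=s(\frac{a+t}\kappa)-s(\frac a\kappa)$ and
$\chi(a+t)=-\chi(a)$, and $\varphi(\kappa)m(t)=-2S$.

Now let $u$ be an odd multiple of $t$, and let $p$ be an odd
prime. Apply \eqref{3.1} to $x=\frac bu$ with $b\in G_u$. If
$p\mid u$, the numbers $b+2ju$ are the preimages of $b$ in
$G_{pu}$. If $p\nmid u$, they are these preimages and one number
$pb'$ with $pb'\equiv b\bmod 2u$. Hence
\begin{equation}\label{3.3}
m(pu)=\frac{m(u)}{p}\ \textup{ if }p\mid u,\qquad
m(pu)=\frac{1-\ov\chi(p)}{p-1}\,m(u)\ \textup{ if }p\nmid u.
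\end{equation}

Finally, let $u$ be arbitrary, $b\in G_u$ and $g:=\gcd(k,u)$. The
mean value of $\ov\chi(a)C(\frac{akb}{u})$ is
$\chi(b)\chi(k/g)m(u/g)$. So only the levels $u=td$ with odd $d$
contribute to $\Phi(k)$. The contribution is
$\varepsilon^{-1}\widehat\nu_u(\chi)\chi(k/g)m(u/g)$, where
$\varepsilon=2$ for odd $t$ and $\varepsilon=4$ for even $t$.
With \eqref{3.3} this gives \eqref{3.2} for
$\gamma=m(t)/\varepsilon$.
\hfill$\Box$

\begin{theorem}\label{t3.5}
Let $u$ be a maximal level of a $\KK$-relation $\nu$, and let
$\chi$ be a nontrivial character which occurs in $\nu_u$.

(a) There is a proper divisor $Q\in\KK$ of $u$ such that $\chi$ is
trivial on $K_Q$.

(b) If $u$ is the only level of $\nu$, there is a proper divisor
$Q\in\KK$ of $u$ such that $\chi$ is trivial on $D_p$ for each
prime $p\mid Q$.
\end{theorem}

{\bf Proof:}
Write $u=td$. As $\chi$ is nontrivial, $\Phi(k)=0$ for each
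$\KK$-free $k$.

(a) With the M\"obius function $\mu$, consider
$\Psi:=\sum_{b\mid d}\mu(b)\chi(b)\Phi(d/b)$. By \eqref{3.2}, this is
a linear combination of the numbers $\widehat\nu_{td'}(\chi)$. The
coefficient for $d'$ is $\gamma$ times a product over the odd
primes $p$. Put $e=v_p(d')$ and $j=v_p(d)$. For $j=0$ the factor at
$p$ is $\lambda_p(e,0)$, which is 1 if $e=0$. For $j\geq1$ it is
\[
\lambda_p(e,j)-\chi(p)\lambda_p(e,j-1)=
\begin{cases}
0&\textup{if }e<j,\\
1&\textup{if }e=j\textup{ and }p\mid\kappa,\\
\frac{p-\chi(p)}{p-1}&\textup{if }e=j\textup{ and }p\nmid\kappa.
\end{cases}
\]
So the coefficient vanishes unless $d\mid d'$, and it does not
vanish for $d'=d$. As $u$ is maximal, $\Psi$ is a nonzero multiple
of $\widehat\nu_u(\chi)$. Therefore some divisor of $d$ is not
$\KK$-free, and some $Q\in\KK$ divides $d$. Then
$\kappa\mid 2t\mid 2u/Q$.

(b) Let $k$ be the product of the powers $p^{v_p(d)}$ over the odd
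primes $p$ with $\chi(p)=1$. The sum \eqref{3.2} has only one term,
and none of its factors vanishes. So some $Q\in\KK$ divides $k$.
Each prime $p\mid Q$ satisfies $p\nmid\kappa$ and $\chi(p)=1$.
\hfill$\Box$

\bigskip
Invariance under $K_Q$ or $D_p$ forces a weight divisor to be long.

\begin{lemma}\label{t3.6}
Let $\nu=\nu_u$ be a weight divisor which is not constant.

(a) If $\nu$ is invariant under $K_Q$, then $u/Q\geq4$, the group
$K_Q$ acts freely on $W_u$, and $|K_Q|$ divides $|\nu|$.

(b) Let $\nu$ be invariant under $D_p$, where $u=p^eu_0$ with
$p\nmid u_0$. Let $r$ be the order of $p$ in
$(\Z/u_0\Z)^*/\{\pm1\}$. Then
\begin{equation}\label{3.4}
u_0\geq4,\qquad \varphi(p^e)\cdot r\leq|\nu|,\qquad
u_0\textup{ divides }\frac{p^r-1}2\textup{ or }\frac{p^r+1}2.
\end{equation}
\end{lemma}

{\bf Proof:}
Some nontrivial character occurs in $\nu$. Its number $t\geq4$
divides $u/Q$ in (a) and $u_0$ in (b).

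(a) Suppose that $\sigma\in K_Q$ and $\sigma\equiv\pm1\bmod u$. The
sign is $+$ because $u/Q\geq4$. So $\sigma\equiv1$ modulo $u$ and
modulo $2u/Q$, and hence modulo $2u$. Thus the action on $W_u$ is
free. The function $w\mapsto|\nu(w)|$ is constant on the orbits.

(b) The orbits of $D_p$ in $W_u$ correspond to the cosets of
$\langle-1,p\rangle$ in $(\Z/u_0\Z)^*$, and each has
$\varphi(p^e)r$ elements. This gives the inequality. If
$p^r\not\equiv\pm1\bmod2u_0$, then $u_0$ is even and
$p^r\equiv\pm1+u_0\bmod2u_0$. Then $D_p$ contains $1+u$ or $-1+u$.
Both map $\nu$ to $-\nu$, a contradiction.
\hfill$\Box$

\section{Lower bounds for the length of a relation}\label{s4}

\noindent
We prove two bounds for balanced $\KK$-relations. The first
depends on the size of the elements of $\KK$, the second on their
number.

\begin{lemma}\label{t4.1}
Let $A=A_1\times...\times A_s$ be a finite abelian group with
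subgroups $B_i=B_{i1}\times...\times B_{is}$, $i=1,...,l$. Suppose
that for each $j$ the groups $B_{1j},...,B_{lj}\subset A_j$ are
totally ordered by inclusion. Let $\psi=\psi_1+...+\psi_l\neq0$ be a
function on $A$, where $\psi_i$ is invariant under $B_i$. Then the
support of $\psi$ has at least $\min_i|B_i|$ elements.
\end{lemma}

{\bf Proof:}
Induction on $s$. The case $s=0$ is trivial. Write $A=A_1\times A'$
and $B_i=B_{i1}\times B_i'$, and number the groups so that
$B_{11}\subset...\subset B_{l1}$. Let $V_i$ be spanned by the
functions on $A'$ which are invariant under one of $B_1',...,B_i'$,
and put $V_0:=\{0\}$. All slices $\psi(x,\cdot)$, $x\in A_1$, lie in
$V_l$. Let $i\geq1$ be minimal such that they all lie in $V_i$.

The class of $\psi(x,\cdot)$ modulo $V_{i-1}$ depends only on the
coset $xB_{i1}$, and it is nonzero for some $x$. So at least
$|B_{i1}|$ slices are nonzero. Choose $h\leq i$ with minimal
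$|B_h'|$. By induction, the support of each nonzero slice has at
least $|B_h'|$ elements. And $|B_{i1}|\cdot|B_h'|\geq|B_h|$.
\hfill$\Box$

\begin{theorem}\label{t4.2}
Let $\nu\neq0$ be a balanced $\KK$-relation. Then
$\varphi(Q)\leq2|\nu|$ for some $Q\in\KK$.
\end{theorem}

{\bf Proof:}
Let $u$ be a maximal level. By lemma \ref{t2.3} (a), a nontrivial
character occurs in $\nu_u$. So by theorem \ref{t3.5} (a), $\nu_u$
is a sum of functions which are invariant under groups $K_Q$ with
$Q\in\KK$. Write $G_u=A_0\times A$, where $A_0$ is the factor for
the prime 2 in the Chinese remainder theorem and $A$ is the product
of the factors for the odd primes. The groups $K_Q\subset A$ satisfy
the hypothesis of lemma \ref{t4.1}. So each coset of $A$ which meets
the support of $\nu_u$ contains at least $\min_Q\varphi(Q)$ of its
points. For even $u$ there are at least two such cosets, because
$1+u\notin A$. The fibers of $G_u\to W_u$ have 2 elements for odd
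$u$ and 4 elements for even $u$. In both cases
$|\nu_u|\geq\frac12\min_Q\varphi(Q)$.
\hfill$\Box$

\begin{lemma}\label{t4.3}
Let $\nu=\nu_u\neq0$ be balanced.

(a) If $|\nu|\leq8$, then $\nu$ is not invariant under any group
$D_p$.

(b) If $|\nu|\leq6$ and $p<q$ are odd prime divisors of $u$, then
some character which occurs in $\nu$ is trivial neither on $D_p$
nor on $D_q$.
\end{lemma}

{\bf Proof:}
The following table lists the numbers $(p^r\mp1)/2$ for all odd
prime powers $p^e$ and all $r$ with $\varphi(p^e)r\leq12$.
\begin{equation}\label{4.1}
\begin{array}{c|c|c|c|c|c|c}
p^e&r=1&r=2&r=3&r=4&r=5&r=6\\ \hline
3&1,2&4,5&13,14&40,41&121,122&364,365\\
9&1,2&4,5&&&&\\
5&2,3&12,13&62,63&&&\\
7&3,4&24,25&&&&\\
11&5,6&&&&&\\
13&6,7&&&&&
\end{array}
\end{equation}

(a) Suppose that $\nu$ is invariant under $D_p$. It is not constant,
so \eqref{3.4} holds. This leaves only $u=pu_0$ with
\begin{align*}
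p&=3,\quad u_0\in\{4,5,7,8,10,13,14,20,40,41\},\\
p&=5,\quad u_0\in\{4,6,12,13\},\\
p&=7,\quad u_0=4.
\end{align*}
The support of $\nu$ in $W_u$ is a union of orbits of $D_p$, and
these correspond to the cosets of $\langle-1,p\rangle$ in
$(\Z/u_0\Z)^*$. By lemma \ref{t2.3} (a), a coset is excluded if it
contains a prime $\ell$ with $\frac u2<\ell<u$. This settles all
cases with only one coset. Four cases remain.
\[
\begin{array}{c|c|c|c|l}
u&p&u_0&\textup{number of cosets}&
\textup{primes $\ell$ in distinct cosets}\\ \hline
39&3&13&2&23,\ 31\\
65&5&13&3&37,\ 43,\ 47\\
120&3&40&2&61,\ 67\\
123&3&41&5&67,\ 71,\ 73,\ 89
\end{array}
\]
Only the coset of 2 for $u=123$ is left. Its orbit consists of the
weights $\frac a{123}$ with $a\in\{2,13,23,28,35,43,47,59\}$. The
prime 59 appears in exactly one of the eight numbers
$\frac{123-a}a$. So $\Pi(\nu)\neq1$, a contradiction.

(b) Suppose that each occurring character is trivial on $D_p$ or on
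$D_q$. By (a) there is a $\sigma\in D_p$ with $\sigma\nu\neq\nu$.
The difference $\nu-\sigma\nu$ is invariant under $D_q$ and has
length $\leq12$. It is not constant, because its sum over $G_u$ is 0.
So \eqref{3.4} holds for $q$, with 12 in place of $|\nu|$. By
symmetry, the same is true for $p$.

The condition for $q$, table \eqref{4.1} and $p\mid u$ leave the
values
\begin{align*}
q&=5:\ u\in\{30,45,60,105,315\}, & q&=11:\ u\in\{55,66\},\\
q&=7:\ u\in\{35,42,84,168,175\}, & q&=13:\ u\in\{78,91\}.
\end{align*}
The condition for $p$ excludes $55,66,91,105,168,175$ and $315$.
Lemma \ref{t2.3} (b) excludes $30,42,60,78$ and $84$. For $u=35$ and
$u=45$, the group $G_u$ is generated by $D_q$ and $-1$. Then
$\nu-\sigma\nu$ is constant, a contradiction.
\hfill$\Box$

\begin{theorem}\label{t4.4}
Let $\nu\neq0$ be a balanced $\KK$-relation, where $\KK$ consists of
the odd levels of $\nu$ and at most $c$ further numbers. Then
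\[
|\nu|+2c\geq12.
\]
\end{theorem}

{\bf Proof:}
The length is even. Suppose $|\nu|+2c\leq10$. By lemma
\ref{t2.3} (c), $\nu$ has one or two levels.

\medskip
{\it First case: one level $u$.}
Lemma \ref{t2.4} gives $|\nu|\geq6$, so $c\leq2$. Choose a prime
divisor of each element of $\KK$ which divides $u$ properly. These
are at most $c$ primes. By theorem \ref{t3.5} (b), each nontrivial
character which occurs in $\nu$ is trivial on $D_p$ for one of them.
If there is no such prime, then $\nu$ is constant, which contradicts
lemma \ref{t2.3} (a). If there is one, then $|\nu|\leq8$, which
contradicts lemma \ref{t4.3} (a). If there are two, then $|\nu|=6$,
which contradicts lemma \ref{t4.3} (b).

\medskip
{\it Second case: two levels $u$ and $u'$.}
We can suppose $u\nmid u'$. Here $c\leq1$ and $|\nu_u|\leq6$. If
$u'$ is odd, then $\varphi(u')\geq10$ by lemma \ref{t2.3} (b). So
lemma \ref{t3.6} (a) gives the following.

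\begin{itemize}
\item[$(*)$] Let $u'$ be odd. A weight divisor of length $\leq8$,
whose only level is a multiple of $u'$ and which is invariant under
$K_{u'}$, is constant.
\end{itemize}

The function $\nu_u$ is not constant. By $(*)$ and theorem
\ref{t3.5} (a), $\KK$ must contain a proper divisor $Q\neq u'$ of
$u$. Hence $c=1$ and $|\nu_u|=|\nu_{u'}|=4$. Let $\sigma\in K_Q$.
A character which occurs in $\nu_u-\sigma\nu_u$ is not trivial on
$K_Q$. If there is one, then by theorem \ref{t3.5} (a), $u'$ is an
odd divisor of $u$, and all such characters are trivial on $K_{u'}$.
This contradicts $(*)$. So $\nu_u$ is invariant under $K_Q$.

By lemma \ref{t3.6} (a), $|K_Q|$ divides 4. This means that
$Q=p\in\{3,5\}$ and $u=pu_0$ with $p\nmid u_0$ and $u_0\geq4$.
For $b\in G_{u_0}$ we have
\[
R_p\Bigl(\frac b{u_0}\Bigr)
=\sum_{a\in G_u,\ a\equiv b\bmod 2u_0}\wt{\frac au}
+\wt{\frac{b'}{u_0}}-\wt{\frac b{u_0}},
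\qquad pb'\equiv b\bmod 2u_0.
\]
The first sum runs over a coset of $K_p$. Therefore there is a
weight divisor $R$ as in lemma \ref{t2.5} with
\[
R=\nu_u+R_{u_0},\qquad |R_{u_0}|\leq4,\qquad
\sum_{a\in G_{u_0}}R_{u_0}(a)=0.
\]
Let $\KK'$ consist of $p$ and, if it is odd, of $u'$. By lemma
\ref{t3.2},
\[
\nu':=\nu-R=\nu_{u'}-R_{u_0}
\]
is a $\KK'$-relation. We apply theorem \ref{t3.5} (a) to it.

(i) Suppose $u_0\nmid u'$. If $R_{u_0}\neq0$, then $u_0$ is a maximal
level of $\nu'$, and $R_{u_0}$ is not constant. As $p\nmid u_0$, the
number $u'$ is then an odd divisor of $u_0$, and $R_{u_0}$ is
invariant under $K_{u'}$. This contradicts $(*)$. So $R=\nu_u$.

(ii) Suppose $u_0=u'$. No element of $\KK'$ divides $u'$ properly, so
$\nu'$ is constant on $G_{u'}$. For even $u'$ this implies $\nu'=0$.
For odd $u'$, the sum of $\nu'$ over $G_{u'}$ is that of $\nu_{u'}$.
Its absolute value is at most $8<|G_{u'}|$, and again $\nu'=0$.
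So $R=\nu$.

(iii) Suppose that $u_0$ divides $u'$ properly. Then $p\nmid u'$,
because $u\nmid u'$. So $u'$ is a maximal level of $\nu'$ without a
proper divisor in $\KK'$. Then $\nu_{u'}$ is constant. By lemma
\ref{t2.3} (a), this case does not arise.

In (i) and (ii) we obtain $\Pi(R)=1$, which contradicts lemma
\ref{t2.5}.
\hfill$\Box$

\section{Quasihomogeneous singularities}\label{s5}

\noindent
We recall three known facts and then apply section \ref{s4}.
Let $f$ be a quasihomogeneous singularity with weights
$w_1,...,w_n$. Let $H_\R$ be the real middle homology of its Milnor
fiber, and let $L_f$ be the Seifert form on $H_\R$.

First, the spectral numbers $\alpha_j\in(0,n)$ of $f$ are given by
\cite{St77}
\begin{equation}\label{5.1}
\sum_jT^{\alpha_j}=\prod_{i=1}^n\frac{T^{w_i}-T}{1-T^{w_i}}.
\end{equation}

Second, if $f$ and $g$ have the same topological type, then $f$ is
topologically right equivalent to $g$ or to $\ov g$
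\cite{Ki78}\cite{Pe85}\cite{Sae89}. Hence $L_g$ is isomorphic to
$\pm L_f$ or to the transposed form $\pm L_f^t$.

The third fact is N\'emethi's description of the real Seifert form
in the case of a semisimple monodromy.

\begin{theorem}\label{t5.1}
\cite{Ne95}\cite[Theorem 4.3 (c) and Remark 4.5]{BH19}
The complexification of $H_\R$ has a basis $(a_j)$ of eigenvectors
of the monodromy with
\[
L_f(a_j,\ov{a_l})=0\ \textup{ for }j\neq l,\qquad
L_f(a_j,\ov{a_j})=\zeta_n\cdot e^{\pi i\alpha_j},
\]
where $\zeta_n\in S^1$ depends only on $n$.
\end{theorem}

On each eigenspace, $L_f(a,\ov b)$ is a multiple of a hermitian form.
By Sylvester's law of inertia, the real form $L_f$ determines the
numbers $e^{\pi i\alpha_j}$ with their multiplicities. The form
$L_f^t$ leads to the same numbers, as one sees with the basis
$(\ov{a_j})$. The form $-L_f$ leads to their negatives.

\begin{lemma}\label{t5.2}
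Let $f$ and $g$ be quasihomogeneous singularities in $n$ variables
with weights $w_i$ and $w_i'$. Suppose that $L_g$ is isomorphic over
$\R$ to $\pm L_f$ or $\pm L_f^t$. Put
\[
\nu:=\sum_{w_i<1/2}\wt{w_i}-\sum_{w_i'<1/2}\wt{w_i'}.
\]

(a) The weights of $f$ and of $g$ have the same set $\KK$ of odd
reduced denominators.

(b) $\nu$ is a balanced $\KK$-relation.
\end{lemma}

{\bf Proof:}
Put $S_f(k):=\sum_je^{\pi ik\alpha_j}$. By the remarks above,
$S_f(k)=S_g(k)$ for even $k$ and $|S_f(k)|=|S_g(k)|$ for odd $k$.
We evaluate \eqref{5.1} at $T^x=e^{\pi isx}$ and let the real number
$s$ tend to an integer. Let $u_i$ be the reduced denominator of
$w_i$. For $s\to2k$ the $i$-th factor tends to $\frac1{w_i}-1$ if
$u_i\mid k$, and to $-1$ otherwise. So
\[
S_f(2k)=(-1)^n\prod_{i:\,u_i\mid k}\Bigl(1-\frac1{w_i}\Bigr).
\]
By induction on $u$, the product $\prod_{i:\,u_i=u}(1-\frac1{w_i})$
is the same for $f$ and $g$. For $u\geq3$ each of its factors is
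$<-1$. The absolute value gives (a) and $\Pi(\nu_u)=1$. The sign
shows that $|\nu_u|$ is even.

If $k$ is $\KK$-free, none of the numbers $kw_i$ and $kw_i'$ is an
integer, and
\[
|S_f(k)|=\prod_{i=1}^n\Bigl|\cot\frac{\pi kw_i}{2}\Bigr|\neq0.
\]
The same formula holds for $g$, and a weight $\frac12$ contributes
the factor 1. So $F_\nu(k)=0$. This includes $k=1$.
\hfill$\Box$

\begin{theorem}\label{t5.3}
Let $f$ and $g$ be quasihomogeneous singularities in $n$ variables.
Suppose that one of the following two conditions holds.
\begin{itemize}
\item[(i)] $\corank f+\corank g\leq10$. This is always true for
$n\leq5$.
\item[(ii)] Each odd reduced denominator $Q$ of a weight of $f$
satisfies $\varphi(Q)>4n$.
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[$(\alpha)$] $f$ and $g$ have the same weights, up to order.
\item[$(\beta)$] $f$ and $g$ have the same topological type.
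\item[$(\gamma)$] The Seifert forms of $f$ and $g$ are isomorphic
over $\R$.
\end{itemize}
\end{theorem}

{\bf Proof:}
The quasihomogeneous singularities with given weights form a
Zariski open subset of a complex vector space. It is connected, so
their links are isotopic. Thus $(\alpha)$ implies $(\beta)$ and
$(\gamma)$.

Suppose $(\beta)$ or $(\gamma)$. Then lemma \ref{t5.2} applies. Let
$c$ be the number of weights $<\frac12$ which $f$ and $g$ have in
common, counted with multiplicities. Then
\[
|\nu|+2c=\corank f+\corank g\leq2n.
\]
The set $\KK$ consists of the odd levels of $\nu$ and at most $c$
further numbers. So $\nu=0$, by theorem \ref{t4.4} in the case (i)
and by theorem \ref{t4.2} in the case (ii). Hence the weights
$<\frac12$ agree. Both singularities have $n$ weights, so $(\alpha)$
follows.
\hfill$\Box$

\begin{corollary}\label{t5.4}
Let $f$ and $g$ be quasihomogeneous singularities with the same
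topological type. If $n\leq5$, or more generally under (i) or (ii),
they have the same multiplicity, the same corank and the same
spectrum.
\end{corollary}

{\bf Proof:}
All three are determined by the weights. For the corank this was
recalled in section \ref{s1}, and for the spectrum it is
\eqref{5.1}. Let $w_i$ be the largest weight. Each monomial of $f$
has degree $\geq1/w_i$. As the critical point is isolated, $f$
contains a monomial $x_i^ax_j$, possibly with $j=i$, and here
$a<1/w_i$. So the multiplicity is $\lceil1/w_i\rceil$.
\hfill$\Box$

\begin{remarks}\label{t5.5}
(i) The cotangents are needed already for $n=2$. The polynomials
$x^6y+xy^2$ and $x^4y+xy^3$ have the weights
$(\frac1{11},\frac5{11})$ and $(\frac2{11},\frac3{11})$. Here
$\Pi(\nu)=1$, and the characteristic polynomials of the monodromies
agree. Lemma \ref{t2.4} separates the two.

(ii) The weight divisors in \cite{OAI26a} are long combinations of
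divisors $R_3(v)$, and a common weight $\frac13$ puts 3 into $\KK$.
Thus the loss of the multiples of small odd denominators, which
conditions (i) and (ii) of theorem \ref{t5.3} keep under control, is
the source of that counterexample.

(iii) We do not know whether theorem \ref{t5.3} holds for $n=6$
without further hypotheses. There one meets signed sums of three
divisors $R_3(v)$, and the monotonicity in lemma \ref{t2.5} does not
exclude them.
\end{remarks}

\begin{thebibliography}{OAI26b}

\bibitem[BH19]{BH19} S. Balnojan, C. Hertling:
Real Seifert forms and polarizing forms of Steenbrink mixed Hodge
structures. Bull. Braz. Math. Soc. {\bf 50} (2019), 233--274.
arXiv:1712.00383.

\bibitem[Ba66]{Ba66} H. Bass:
Generators and relations for cyclotomic units.
Nagoya Math. J. {\bf 27} (1966), 401--407.

\bibitem[BS11]{BS11} V. Blanl{\oe}il, O. Saeki:
Cobordism of algebraic knots defined by Brieskorn polynomials.
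Tokyo J. Math. {\bf 34} (2011), 429--443. arXiv:0903.4253.

\bibitem[Fr35]{Fr35} W. Franz:
\"Uber die Torsion einer \"Uberdeckung.
J. Reine Angew. Math. {\bf 173} (1935), 245--254.

\bibitem[Ki78]{Ki78} H.C. King:
Topological type of isolated critical points.
Ann. of Math. {\bf 107} (1978), 385--397.

\bibitem[MO70]{MO70} J. Milnor, P. Orlik:
Isolated singularities defined by weighted homogeneous polynomials.
Topology {\bf 9} (1970), 385--393.

\bibitem[Ne95]{Ne95} A. N\'emethi:
The real Seifert form and the spectral pairs of isolated
hypersurface singularities.
Compositio Math. {\bf 98} (1995), 23--41.

\bibitem[OAI26a]{OAI26a} OpenAI:
Ambiently homeomorphic isolated hypersurfaces of multiplicities two
and three. Preprint, September 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b} OpenAI:
Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with
multiplicities four and five.
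Preprint, September 2026, github.com/openai/math.

\bibitem[Pe85]{Pe85} B. Perron:
Conjugaison topologique des germes de fonctions holomorphes \`a
singularit\'e isol\'ee en dimension trois.
Invent. Math. {\bf 82} (1985), 27--35.

\bibitem[Sae88]{Sae88} O. Saeki:
Topological invariance of weights for weighted homogeneous isolated
singularities in $\C^3$.
Proc. Amer. Math. Soc. {\bf 103} (1988), 905--909.

\bibitem[Sae89]{Sae89} O. Saeki:
Topological types of complex isolated hypersurface singularities.
Kodai Math. J. {\bf 12} (1989), 23--29.

\bibitem[Sae00]{Sae00} O. Saeki:
Real Seifert form determines the spectrum for semiquasihomogeneous
hypersurface singularities in $\C^3$.
J. Math. Soc. Japan {\bf 52} (2000), 409--431.

\bibitem[Sai71]{Sai71} K. Saito:
Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen.
Invent. Math. {\bf 14} (1971), 123--142.

\bibitem[St77]{St77} J.H.M. Steenbrink:
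Intersection form for quasi-homogeneous singularities.
Compositio Math. {\bf 34} (1977), 211--223.

\bibitem[Wa97]{Wa97} L.C. Washington:
Introduction to cyclotomic fields. Second edition,
Graduate Texts in Mathematics {\bf 83}, Springer, 1997.

\bibitem[Ya88]{Ya88} S.S.-T. Yau:
Topological types and multiplicities of isolated quasi-homogeneous
surface singularities.
Bull. Amer. Math. Soc. {\bf 19} (1988), 447--454.

\bibitem[Yo83]{Yo83} E. Yoshinaga:
Topological types of isolated singularities defined by weighted
homogeneous polynomials.
J. Math. Soc. Japan {\bf 35} (1983), 431--436.

\bibitem[YS78]{YS78} E. Yoshinaga, M. Suzuki:
On the topological types of singularities of Brieskorn--Pham type.
Sci. Rep. Yokohama Nat. Univ. Sect. I {\bf 25} (1978), 37--43.

\bibitem[YS79]{YS79} E. Yoshinaga, M. Suzuki:
Topological types of quasihomogeneous singularities in $\C^2$.
Topology {\bf 18} (1979), 113--116.

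\end{thebibliography}

\end{document}
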